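\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\title{Syzygies and constant rank by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
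\noindent H\"ark\"onen, Nicklasson and Rai\c{t}\u{a} used finite free resolutions to show that the uncontrollable part of a linear PDE system with constant coefficients has injective symbol wherever the symbol of the system has maximal rank. We prove this in a few lines from Cramer's rule and the ascending chain condition. The same matrix identity gives an explicit elliptic uncontrollable part for every constant rank operator, with no use of primary decomposition or of the Ehrenpreis--Palamodov fundamental principle.
\end{abstract}

\section{Introduction}
This note concerns the following question about a linear system $Av=0$ with constant coefficients:
\begin{quote}
What \emph{remains} of a solution after a well chosen potential has been subtracted from it?
\end{quote}
Regard $A$ as an $\ell\times k$ matrix over $R=\C[x_1,\dots,x_n]$ and let $S$ be its syzygy matrix, so that every field $Su$ is a solution. For smooth functions on $\R^n$, control theory answers the question with the controllable--uncontrollable decomposition
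\begin{align}\label{eq:CUC}
\ker_{C^\infty}A=\im_{C^\infty}S+\ker_{C^\infty}A_u,
\end{align}
in which $A_u$ has no nonzero syzygies. One takes a primary decomposition of the row module of $A$, discards the $(0)$-primary component, and lets the rows of $A_u$ generate the intersection of the others. If $M(A)$ denotes the quotient of $R^k$ by the rows of $A$, then this construction gives
\begin{align}\label{eq:ass}
\Ass M(A_u)\subseteq \Ass M(A)\setminus\{(0)\}.
\end{align}

In compensated compactness, by contrast, a system is studied through the rank of the complex matrices $A(\xi)$ \cite{Murat,FM}. H\"ark\"onen, Nicklasson and Rai\c{t}\u{a} \cite{HNR} connected the two points of view in three theorems. We give short proofs of all three and keep their numbering. The first is stated here with an explicit $A_u$.

\begin{theorem}\label{thm:elliptic}
If $A$ has real (resp.\ complex) constant rank, then \eqref{eq:CUC} holds with a real (resp.\ complex) elliptic $A_u$. One can take
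$$
A_u=\begin{pmatrix}A\\ p\,\Id\end{pmatrix},\qquad\text{resp.}\qquad
A_u=\begin{pmatrix}A\\ x_1^m\,\Id\\ \vdots\\ x_n^m\,\Id\end{pmatrix},
$$
for some homogeneous polynomial $p$ that is positive on $\R^n\setminus\{0\}$, resp.\ some integer $m\geq1$.
\end{theorem}

The main theorem of \cite{HNR} is the following. It assumes neither homogeneity nor constant rank.

\begin{theorem}\label{thm:main}
Let $A$ be any complex polynomial matrix and let $A_u$ be an uncontrollable part of $A$ as constructed above, or any other polynomial matrix with $k$ columns that satisfies \eqref{eq:ass}. Then
$$
\ker_\C A_u(\xi)=\{0\}\quad\text{whenever }\xi\in\C^n\text{ and }\rank_\C A(\xi)=\rank_RA.
$$
\end{theorem}

This covers every $A_u$ allowed in \cite[Thm.~4.1]{HNR}, since \eqref{eq:ass} is part of the definition used there (items 3 and 6 of \cite[Prop.~3.1]{HNR}). Example~\ref{exa:needed} shows that \eqref{eq:CUC} alone would not be enough. The third theorem describes the evaluations of $S$.

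\begin{theorem}\label{thm:eval}
For every $\xi\in\C^n$ we have $\im_\C S(\xi)\subseteq\ker_\C A(\xi)$, with equality if and only if $\rank_\C A(\xi)=\rank_RA$.
\end{theorem}

In \cite{HNR}, Theorem~\ref{thm:main} is derived from a finite free resolution of $M(A)$, by means of two corollaries of the Buchsbaum--Eisenbud exactness criterion \cite[Cor.~20.12, 20.14]{Eisenbud}. Standard commutative algebra also offers a shorter route: localize at $\xi$, use Fitting's criterion \cite[Prop.~20.8]{Eisenbud} to see that $M(A)$ becomes free, and follow associated primes and supports through the localization. On either route, Theorem~\ref{thm:elliptic} still needs primary decomposition and the fundamental principle \cite{Ehrenpreis,Palamodov} to produce \eqref{eq:CUC}.

Our proofs use no resolutions, depth or localization. They rest on the fact that for every minor $\delta$ of $A$ of size $\rank_RA$ there is a polynomial matrix $B$ with
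$$
ABA=\delta A.
$$
Theorems~\ref{thm:main} and~\ref{thm:eval} follow from it with no outside input beyond the fact that $R$ is Noetherian. For Theorem~\ref{thm:elliptic} we need in addition to solve one \emph{scalar} elliptic equation in the real case, and to use the Nullstellensatz and take antiderivatives in the complex case. The real case then extends to distributions on arbitrary open sets.

The identity itself is classical. It underlies the construction of generalized inverses over integral domains \cite{Rao,BRP}; see also \cite[Ch.~II]{LQ}. Its consequence that the minors annihilate the torsion of $M(A)$ is folklore, and the link between torsion and loss of rank is familiar in control theory \cite{Oberst,WORO,Shankar}. The closest earlier argument is that of Gmeineder and Schiffer \cite[Thm.~3.2]{GS}, who prove a variant of Theorem~\ref{thm:main} for operators of complex constant rank. Their determinant computation is, in substance, the first step of our proof. They also prove a Poincar\'e lemma with polynomial remainder in two dimensions, with $L^2$ bounds that we do not pursue. Potentials for constant rank operators are built by linear algebra in \cite{Raita19,Raita21,ARS}, and our Lemma~\ref{lem:split} is a polynomial analogue of the Helmholtz decomposition in \cite{Raita21}. Our contribution is the direct derivation of the three theorems from this one identity. As far as we know, the proof of Theorem~\ref{thm:elliptic} without the fundamental principle is new.

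Section~\ref{sec:prelim} fixes notation and proves the identity. Theorems~\ref{thm:main} and~\ref{thm:eval} are proved in Section~\ref{sec:rank}, and Theorem~\ref{thm:elliptic} is proved independently in Section~\ref{sec:decomp}.

\section{Preliminaries}\label{sec:prelim}
The variable $x_j$ acts on complex valued functions of $z\in\R^n$ as $\partial_j=\partial/\partial z_j$. For an $R$-module $\mathcal F$, we write $\ker_{\mathcal F}$ and $\im_{\mathcal F}$ for the kernel and image of a polynomial matrix acting on columns with entries in $\mathcal F$.

\subsection{Modules and Operators}
Let $A\in R^{\ell\times k}$. The columns of the \emph{syzygy matrix} $S\in R^{k\times k'}$ generate $\ker_RA$. We put
$$
N(A)=\{wA: w\in R^{1\times\ell}\},\qquad M(A)=R^{1\times k}/N(A).
$$
An \emph{associated prime} of a module $L$ is a prime ideal that is the annihilator of an element of $L$, and $\Ass L$ is the set of these primes.

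Throughout, $r=\rank_RA$ is the rank of $A$ over the field of rational functions, and $I(A)$ is the ideal generated by the $r\times r$ minors of $A$ (the minor of size $0$ is $1$). Thus $\rank_\C A(\xi)\leq r$, with equality exactly when one of these minors is nonzero at $\xi$.

\begin{definition}
Let $\FF\in\{\R,\C\}$, and suppose that in each row of $A$ the entries are homogeneous of a common degree. Then $A$ has \emph{$\FF$-constant rank} if $\rank_\C A(\xi)$ does not depend on $\xi\in\FF^n\setminus\{0\}$. It is \emph{$\FF$-elliptic} if $A(\xi)$ is injective for all these $\xi$.
\end{definition}

A constant rank must equal $r$, because a nonzero minor cannot vanish on all of $\R^n\setminus\{0\}$. We will need one textbook fact about associated primes, and we include its proof.

\begin{lemma}\label{lem:nil}
If $a\in R$ lies in every associated prime of a finitely generated module $L$, then $a^mL=0$ for some $m\geq1$.
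\end{lemma}
\begin{proof}
The kernels of $a,a^2,\dots$ on $L$ form an ascending chain, so $a$ is injective on $a^mL$ for some $m$. Suppose $a^mL\neq0$, and choose a nonzero $y\in a^mL$ whose annihilator $P$ is maximal among such elements. If $bcy=0$ and $cy\neq0$, then $cy$ also has annihilator $P$, so $b\in P$. Hence $P$ is an associated prime and $ay=0$, which contradicts injectivity.
\end{proof}

\subsection{Cramer's Rule}
\begin{lemma}\label{lem:cramer}
For every $p\in I(A)$ there are polynomial matrices $B$ and $H$ such that
\begin{align}
ABA&=pA,\label{eq:ABA}\\
p\,\Id&=BA+SH.\label{eq:homotopy}
\end{align}
\end{lemma}
\begin{proof}
If $r=0$, take $B=0$ in \eqref{eq:ABA}. Otherwise, since \eqref{eq:ABA} is linear in $(p,B)$, we may assume that $p$ is a nonzero $r\times r$ minor. After permuting rows and columns, write
$$
A=\begin{pmatrix}D&E\\F&G\end{pmatrix}\quad\text{with }\det D=p,\qquad\text{and put}\qquad
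B=\begin{pmatrix}\adj D&0\\0&0\end{pmatrix}\in R^{k\times\ell}.
$$
As $A$ has rank $r$, its lower block row is $FD^{-1}$ times its upper one, so $G=FD^{-1}E$. Therefore
$$
ABA=\begin{pmatrix}pD&pE\\pF&F(\adj D)E\end{pmatrix}=pA.
$$
By \eqref{eq:ABA}, the columns of $p\,\Id-BA$ lie in $\ker_RA$, which gives \eqref{eq:homotopy}.
\end{proof}

\begin{example}\label{exa:div}
For the divergence $A=(x_1\ \ x_2)$ and $p=x_1^2+x_2^2$, we can take $B=A^\top$, $S=(-x_2\ \ x_1)^\top$ and $H=S^\top$. Then \eqref{eq:homotopy} reads $\Delta=\nabla\operatorname{div}+\nabla^\perp\operatorname{curl}$.
\end{example}

\section{Generic Rank and the Uncontrollable Part}\label{sec:rank}
We prove Theorem~\ref{thm:main} in a slightly more precise form.

\begin{theorem}\label{thm:leftinverse}
Let $A_u$ satisfy \eqref{eq:ass} and let $\delta$ be an $r\times r$ minor of $A$. Then
$$
CA_u=\delta^m\,\Id
$$
for some polynomial matrix $C$ and some $m\geq1$. Consequently $A_u(\xi)$ is injective whenever $\rank_\C A(\xi)=r$. If $A$ has $\FF$-constant rank, this includes all $\xi\in\FF^n\setminus\{0\}$.
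\end{theorem}
\begin{proof}
Take $B$ with $ABA=\delta A$, and let $P\in\Ass M(A_u)$. By \eqref{eq:ass}, $P=\{q\in R:qy\in N(A)\}$ for some row $y$, and $P\neq(0)$. So $qy=wA$ for some $q\neq0$ and some row $w$. Then
$$
q\,(yBA)=wABA=\delta\,wA=q\,(\delta y).
$$
Cancelling $q$ gives $\delta y=(yB)A\in N(A)$, that is, $\delta\in P$.

By Lemma~\ref{lem:nil}, $\delta^mM(A_u)=0$ for some $m$. This says that each row of $\delta^m\,\Id$ is a combination of the rows of $A_u$, so $\delta^m\,\Id=CA_u$. If $\rank_\C A(\xi)=r$, choose $\delta$ with $\delta(\xi)\neq0$ and evaluate at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
The inclusion follows from $AS=0$. If $\rank_\C A(\xi)=r$, apply \eqref{eq:homotopy} to a minor $\delta$ with $\delta(\xi)\neq0$. Every $c\in\ker_\C A(\xi)$ then satisfies $\delta(\xi)c=S(\xi)H(\xi)c$, so it lies in $\im_\C S(\xi)$. If $\rank_\C A(\xi)<r$, then
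$$
\rank_\C S(\xi)\leq\rank_RS\leq k-r<\dim\ker_\C A(\xi).\qedhere
$$
\end{proof}

\begin{example}\label{exa:needed}
Let $A=(1\ \ 0)$, which has rank $1$ everywhere and syzygy matrix $S=(0\ \ 1)^\top$. The matrix $A_u=\operatorname{diag}(1,x_1)$ satisfies \eqref{eq:CUC} and has no nonzero syzygies, yet $A_u(0)$ is not injective. So Theorem~\ref{thm:main} needs a restriction such as \eqref{eq:ass} on the choice of $A_u$.
\end{example}

\section{Decomposition of the Solution Space}\label{sec:decomp}
The identity \eqref{eq:homotopy} splits a solution as soon as we can divide it by $p$.

\begin{lemma}\label{lem:split}
Let $p\in I(A)$ and let $\mathcal G$ be an $R$-module with $p\mathcal G=\mathcal G$. Then every $v\in\ker_{\mathcal G}A$ can be written as
$$
v=Su+f,\qquad u\in\mathcal G^{k'},\quad f\in\mathcal G^k,\quad Af=0,\quad pf=0.
$$
\end{lemma}
\begin{proof}
Write $v=pw$ with $w\in\mathcal G^k$, and put $u=Hw$ and $f=BAw$. Then $v=Su+f$ by \eqref{eq:homotopy}. Hence $Af=Av=0$, and $pf=BAv=0$.
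\end{proof}

In the real case we use a classical result on scalar equations \cite{Malgrange}, \cite[Sec.~8.6, 10.6--10.8, 11.1]{Hormander}. Theorem~\ref{thm:elliptic} needs only the surjectivity on $C^\infty(\R^n)$.

\begin{theorem}\label{thm:scalar}
Let $p$ be a homogeneous polynomial without zeros in $\R^n\setminus\{0\}$, and let $\Omega\subseteq\R^n$ be open. Then $p(\partial)$ is surjective on $C^\infty(\Omega)$ and on $\mathcal D'(\Omega)$, and its kernel in $\mathcal D'(\Omega)$ consists of real analytic functions.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Both matrices $A_u$ in the statement have homogeneous rows, are elliptic in the required sense, and have no nonzero syzygies. Since $AS=0$ and $A_u$ contains the rows of $A$, the inclusion $\supseteq$ in \eqref{eq:CUC} holds. It remains to choose $p$, resp.\ $m$, so that the opposite inclusion holds.

\emph{Real constant rank.} The nonzero $r\times r$ minors $\delta_1,\dots,\delta_t$ are homogeneous, say of degrees $e_1,\dots,e_t$, and have no common zero in $\R^n\setminus\{0\}$. Let $e=\max e_j$, and let $\bar\delta_j$ be $\delta_j$ with its coefficients conjugated. Then
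$$
p=\sum_{j=1}^t(x_1^2+\dots+x_n^2)^{e-e_j}\,\bar\delta_j\,\delta_j\in I(A)
$$
is homogeneous and positive on $\R^n\setminus\{0\}$. By Theorem~\ref{thm:scalar}, Lemma~\ref{lem:split} applies with $\mathcal G=C^\infty(\R^n)$, and it gives the inclusion.

\emph{Complex constant rank.} The $r\times r$ minors have no common zero in $\C^n\setminus\{0\}$. By the Nullstellensatz, $x_1^m,\dots,x_n^m\in I(A)$ for some $m\geq1$. For $0\leq j\leq n$, consider the $R$-module
$$
\mathcal G_j=\{g\in C^\infty(\R^n):\partial_i^mg=0\text{ for all }i\leq j\}.
$$
Integration in the $j$th variable from $0$ to $z_j$ is a right inverse of $\partial_j$. It commutes with $\partial_1,\dots,\partial_{j-1}$, so it preserves $\mathcal G_{j-1}$. Thus $x_j^m\mathcal G_{j-1}=\mathcal G_{j-1}$, and Lemma~\ref{lem:split} gives
$$
\ker_{\mathcal G_{j-1}}A\subseteq\im_{C^\infty}S+\ker_{\mathcal G_j}A\qquad\text{for }j=1,\dots,n.
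$$
Chaining these inclusions finishes the proof, since $\mathcal G_0=C^\infty(\R^n)$ and $\ker_{\mathcal G_n}A=\ker_{C^\infty}A_u$.
\end{proof}

Taking $\mathcal G=\mathcal D'(\Omega)$ in the real case gives the following, with no convexity assumption on $\Omega$.

\begin{corollary}
Let $A$ have real constant rank and let $\Omega\subseteq\R^n$ be open. Every $v\in\ker_{\mathcal D'(\Omega)}A$ is of the form $Su+f$, where $u\in\mathcal D'(\Omega)^{k'}$ and $f$ is a real analytic solution of $Af=0$.
\end{corollary}

For completeness, we finally check that the construction in the introduction gives \eqref{eq:CUC} and \eqref{eq:ass} for an arbitrary $A$. This is known \cite[Prop.~3.1]{HNR}, and none of the proofs above use it. Here we do need the fundamental principle, in the form that $C^\infty(\R^n)$ and $\mathcal D'(\R^n)$ are injective $R$-modules \cite{Ehrenpreis,Palamodov,Oberst}.

\begin{proposition}
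For every $A$, the matrix $A_u$ obtained from a minimal primary decomposition of $N(A)$ satisfies \eqref{eq:ass} and has no nonzero syzygies. Moreover $\ker_{\mathcal F}A=\im_{\mathcal F}S+\ker_{\mathcal F}A_u$ for every injective $R$-module $\mathcal F$.
\end{proposition}
\begin{proof}
A minimal primary decomposition \cite[Thm.~3.10]{Eisenbud} writes $N(A)$ as an intersection of submodules $Q_P$, one for each $P\in\Ass M(A)$, with $\Ass(R^{1\times k}/Q_P)=\{P\}$. Put $Q_{(0)}=R^{1\times k}$ if $(0)$ does not occur. By construction, $N(A_u)$ is the intersection of the $Q_P$ with $P\neq(0)$. So $M(A_u)$ embeds in the direct sum of the corresponding quotients, which gives \eqref{eq:ass}. Theorem~\ref{thm:leftinverse} then shows that $\ker_RA_u=0$.

Fix a nonzero $r\times r$ minor $\delta$. If a row $y$ satisfies $yS=0$, then $\delta y=yBA\in Q_{(0)}$ by \eqref{eq:homotopy}. Since $R^{1\times k}/Q_{(0)}$ is torsion-free, $y\in Q_{(0)}$. As $N(A)=Q_{(0)}\cap N(A_u)$, the map
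$$
M(A)\to R^{1\times k'}\oplus M(A_u),\qquad [y]\mapsto(yS,[y]),
$$
is therefore injective. A solution $v\in\ker_{\mathcal F}A$ defines a homomorphism $[y]\mapsto yv$ from $M(A)$ to $\mathcal F$, which extends to the direct sum because $\mathcal F$ is injective. The extension is given by some $u\in\mathcal F^{k'}$ and $f\in\ker_{\mathcal F}A_u$, so $yv=ySu+yf$ for all $y$. Thus $v=Su+f$. The other inclusion follows from $AS=0$ and $N(A)\subseteq N(A_u)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} A.~Arroyo-Rabasa and J.~Simental. An elementary approach to the homological properties of constant-rank operators. \emph{C. R. Math.} 361 (2023), 45--63.

\bibitem{BRP} R.~B. Bapat, K.~P.~S. Bhaskara Rao and K.~Manjunatha Prasad. Generalized inverses over integral domains. \emph{Linear Algebra Appl.} 140 (1990), 181--196.

\bibitem{Rao} K.~P.~S. Bhaskara Rao. On generalized inverses of matrices over integral domains. \emph{Linear Algebra Appl.} 49 (1983), 179--189.

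\bibitem{Ehrenpreis} L.~Ehrenpreis. \emph{Fourier Analysis in Several Complex Variables}. Wiley, 1970.

\bibitem{Eisenbud} D.~Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Springer, 1995.

\bibitem{FM} I.~Fonseca and S.~M\"uller. $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures. \emph{SIAM J. Math. Anal.} 30 (1999), 1355--1390.

\bibitem{GS} F.~Gmeineder and S.~Schiffer. Natural annihilators and operators of constant rank over $\C$. \emph{Rend. Lincei Mat. Appl.} 35 (2024), 155--173. arXiv:2203.10355.

\bibitem{HNR} M.~H\"ark\"onen, L.~Nicklasson and B.~Rai\c{t}\u{a}. Syzygies, constant rank, and beyond. arXiv:2112.12663 (2021).

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I, II}. Springer, 1983.

\bibitem{LQ} H.~Lombardi and C.~Quitt\'e. \emph{Commutative Algebra: Constructive Methods}. Springer, 2015.

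\bibitem{Malgrange} B.~Malgrange. Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution. \emph{Ann. Inst. Fourier} 6 (1956), 271--355.

\bibitem{Murat} F.~Murat. Compacit\'e par compensation: condition n\'ecessaire et suffisante de continuit\'e faible sous une hypoth\`ese de rang constant. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 8 (1981), 69--102.

\bibitem{Oberst} U.~Oberst. Multidimensional constant linear systems. \emph{Acta Appl. Math.} 20 (1990), 1--175.

\bibitem{Palamodov} V.~P. Palamodov. \emph{Linear Differential Operators with Constant Coefficients}. Springer, 1970.

\bibitem{Raita19} B.~Rai\c{t}\u{a}. Potentials for $\mathcal A$-quasiconvexity. \emph{Calc. Var. Partial Differential Equations} 58 (2019). arXiv:1803.01040.

\bibitem{Raita21} B.~Rai\c{t}\u{a}. A simple construction of potential operators for compensated compactness. arXiv:2112.11773 (2021).

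\bibitem{Shankar} S.~Shankar. The Hautus test and genericity results for controllable and uncontrollable behaviors. arXiv:1310.4688 (2013).

\bibitem{WORO} J.~Wood, U.~Oberst, E.~Rogers and D.~H. Owens. A behavioral approach to the pole structure of one-dimensional and multidimensional linear systems. \emph{SIAM J. Control Optim.} 38 (2000), 627--661.

\end{thebibliography}
\end{document}
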